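\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
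\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ty}[1]{\mathsf{#1}}
\allowdisplaybreaks

\begin{document}
\title{Thin monodromy in every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every adjoint simple complex group $G$ of rank at least two we construct infinitely many rigid, quasi-unipotent $G$-local systems on $\PP^1\setminus\{0,1,\infty\}$ whose monodromy groups are Zariski dense and thin. These groups are free products of two cyclic groups. They appear to be the first thin monodromy groups of the exceptional types $\ty G_2$, $\ty F_4$, $\ty E_6$, $\ty E_7$ and $\ty E_8$.

We also determine the monodromy group of the Dettweiler--Reiter family of motives of type $\ty G_2$. An explicit pair of polyhedral cones in $\RR^7$ shows that it is isomorphic to $\ZZ/2\ZZ\ast\ZZ$, and therefore has infinite index in $\ty G_2(\ZZ)$.
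\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

Let $G$ be a connected simple algebraic group over $\CC$, with Lie algebra $\fg$. A $G$-local system on $\PP^1\setminus\{0,1,\infty\}$ is given by its three local monodromies, that is, by a \emph{triple}
\[
(x,y,z)\in G^3,\qquad xyz=1 .
\]
Its \emph{monodromy group} is $\Gamma=\langle x,y,z\rangle$. We call the triple \emph{dense} if $\Gamma$ is Zariski dense in $G$, and \emph{quasi-unipotent} if the semisimple parts of $x,y,z$ have finite order. For a representation $V$ of $\Gamma$ we put
\[
\df(V)=\dim V-\dim V^x-\dim V^y-\dim V^z,
\]
where $V^x$ is the space of vectors fixed by $x$. For a dense triple, $\df(\fg)$ is the dimension of the space $H^1(\PP^1,j_*\fg)$ of infinitesimal deformations that preserve the three conjugacy classes. A dense triple is called (cohomologically) \emph{rigid} if $\df(\fg)=0$. The classical examples come from hypergeometric equations \cite{BH}.

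Klevdal and Patrikis \cite{KP} proved that a dense, rigid, quasi-unipotent triple can be conjugated into the points of $G$ over the ring of integers of a number field. Suppose that $G$ is adjoint, and let $F$ be the number field generated by the traces of $\Gamma$ on $\fg$. By a theorem of Vinberg \cite{Vi}, $G$ has a form over $F$ for which $\Gamma\subseteq G(\mathcal O_F)$. As a group of matrices over $\ZZ$, the group $\Gamma$ then has Zariski closure $\mathrm{Res}_{F/\QQ}G$.

\begin{defn}
The monodromy group $\Gamma$ is arithmetic if its index in $G(\mathcal O_F)$ is finite. Otherwise it is thin.
\end{defn}

Sarnak \cite{Sa} raised the problem of finding out which monodromy groups are thin, and to what extent thin monodromy occurs in large simple groups. Thin examples are known in unitary groups by the work of Deligne and Mostow \cite{DM}, in $\mathrm O(n,1)$ by Fuchs, Meiri and Sarnak \cite{FMS}, in $\Sp(4)$ by Brav and Thomas \cite{BT} and by Filip and Fougeron \cite{FF}, and in $\Sp(6)$ and $\mathrm O(5)$ by \cite{BDN,BN,RTTW}. Yu and Zhang \cite{YZ} recently gave Hodge-theoretic criteria for thinness in unitary, symplectic and orthogonal groups.

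All these results concern classical groups. Local systems of geometric origin with exceptional Zariski closure have been constructed in response to a question of Serre, notably by Dettweiler and Reiter \cite{DR} for $\ty G_2$ and by Yun \cite{Yun} for $\ty G_2,\ty E_7,\ty E_8$; see \cite{KLM} for $\ty E_6$ and for further references. As far as we are aware, no such local system, and no rigid local system of exceptional type, has been shown to have thin monodromy.

In this article we determine the Lie types in which thin monodromy of rigid local systems occurs: it occurs in all of them.

\subsection{Methods}\label{se:methods}
We prove thinness by showing that $\Gamma$ is a free product of cyclic groups, and we obtain the free product from ping pong.

For general $G$ we do not write down matrices. We start from a Fuchsian triple in $\SL_2(\ZZ)$ and enlarge the group by one simple root at a time. In each step a rigid triple in a Levi subgroup is first deformed into a parabolic subgroup, and then to a dense triple. Deformations of tuples with trivial centralizer go back to Weil \cite{We}, and were used by Kostov \cite{Ko} for the Deligne--Simpson problem in $\GL_n$. Our deformations can be taken as small as we please. Hence the final triple is close to a Fuchsian one, up to factors from a compact torus, and it inherits a ping pong table from the positive quadrant of $\RR^2$. This is related to the stability theorems of Weisman \cite{Wsm} and of Zhu and Zimmer \cite{ZZ}. We give a direct proof, since we need uniformity in the torus factors.

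The Dettweiler--Reiter group is a single group, and no small parameter is available. For it we play ping pong on convex polyhedral cones, as Brav and Thomas \cite{BT} and Bajpai, Dona and Nitsche \cite{BDN} did for hypergeometric groups. We take two devices from those papers: an involution that inverts the generators, and the control of the orbit of a vector $v$ under a unipotent matrix $C$ through the vectors $(C-I)^jv$.

Every computation in this article can be checked by hand.

\subsection{Results}
The first theorem covers all Lie types.

\begin{thm}\label{thm:all}
Let $G$ be an adjoint simple complex group of rank at least two. Then $G$ contains infinitely many pairwise non-conjugate dense, rigid, quasi-unipotent triples whose monodromy groups are thin. These groups are isomorphic to $\ZZ\ast\ZZ$ in types $\ty A_n,\ty B_n,\ty C_n,\ty D_n,\ty F_4,\ty E_6$, and to $\ZZ/2\ZZ\ast\ZZ$ in types $\ty G_2,\ty E_7,\ty E_8$.
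\end{thm}

In the one remaining type $\ty A_1$, thin rigid triples are provided by the non-arithmetic Fuchsian triangle groups.

\begin{example}
In type $\ty E_8$, the element $x$ is an involution and $y$ is unipotent, both with conjugacy classes of dimension $128$, and $z$ is regular. This choice of classes is modelled on the local systems of \cite{Yun}, in which the regular element is unipotent. In our triples its semisimple part has large finite order.
\end{example}

\begin{rmk}
The main theorem of F\ae rgeman \cite{Fa} states that an irreducible rigid $G$-local system on a curve, with quasi-unipotent local monodromies and abelianization of finite order, is of geometric origin. It applies to all triples in Theorem~\ref{thm:all}, and so yields thin monodromy of every type in the cohomology of families of smooth projective varieties. The preprint \cite{Fa} relies on companion work announced there, and none of our proofs uses it. In types $\ty A_n$, $\ty C_n$ and $\ty G_2$ our triples are also rigid in the general linear group of the standard representation, so their geometric origin already follows from Katz \cite[Ch.~8]{Ka}.
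\end{rmk}

The second theorem gives an exceptional thin group over $\ZZ$. Dettweiler and Reiter \cite[Thm.~1.3.1 and Appendix]{DR} constructed a local system $\mathcal H$ of rank seven on $\PP^1\setminus\{0,1,\infty\}$, of geometric origin, whose monodromy group is Zariski dense in $\ty G_2$. Its local monodromies have Jordan forms
\begin{equation}\label{eq:DR}
1^{3}\oplus(-1)^{4},\qquad J_3\oplus J_2\oplus J_2,\qquad J_7,
\end{equation}
where $J_n$ is a unipotent Jordan block of size $n$.

\begin{thm}\label{thm:G2}
The monodromy group of $\mathcal H$ is conjugate to a subgroup of $\GL_7(\ZZ)$ and is isomorphic to $\ZZ/2\ZZ\ast\ZZ$. It is thin: it has infinite index in the group of integral points of its Zariski closure, which is a $\QQ$-form of $\ty G_2$.
\end{thm}

\section{Table of the extension steps}\label{se:table}

Each row of Table~\ref{tab:steps} describes the passage from the derived group $L'$ of a maximal Levi subgroup to $G$. Here $\fg=\bigoplus_j\fg_j$ is the grading defined by the omitted simple root; in every row $\fg_j=0$ for $j\geq3$. The last two columns give the fixed spaces of $x$ and $y$ after the twist described in Section~\ref{se:construction}. What makes the construction work is that they add up to $\dim\fg_1-1$. In the third row the roles of $y$ and $z$ may be exchanged.

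\begin{table}[ht]
\centering
\caption{Extension steps. The upper part leads to $\ZZ\ast\ZZ$ (Section~\ref{se:root}), and the lower part to $\ZZ/2\ZZ\ast\ZZ$ (Section~\ref{se:involution}).}\label{tab:steps}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G$ & $L'$ & $\dim\fg_1$ & $\dim\fg_2$ & $\dim\fg_1^x$ & $\dim\fg_1^y$\\
\hline\hline
$\SL_{n+1}$ & $\SL_n$ & $n$ & $0$ & $n-1$ & $0$\\
$\Sp_{2n+2}$ & $\Sp_{2n}$ & $2n$ & $1$ & $2n-1$ & $0$\\
$\Spin_{N+2}$ & $\Spin_N$ & $N$ & $0$ & $N-2$ & $1$\\
$\ty F_4$ & $\Spin_7$ & $8$ & $7$ & $6$ & $1$\\
$\ty E_6$ & $\Spin_{10}$ & $16$ & $0$ & $12$ & $3$\\
\hline\hline
$\ty G_2$ & $\SL_2$ & $4$ & $1$ & $2$ & $1$\\
$\Spin_{11}$ & $\SL_2\times\Spin_7$ & $14$ & $1$ & $7$ & $6$\\
$\ty E_7$ & $\Spin_{12}$ & $32$ & $1$ & $16$ & $15$\\
$\ty E_8$ & $\ty E_7$ & $56$ & $1$ & $28$ & $27$\\
\hline
\end{tabular}
\end{table}

\section{Ping pong and rigid triples: methodology}\label{se:method}

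\subsection{From free products to thinness}\label{se:free}
Let $G$ have rank at least two, and let $\Gamma\subseteq G(\mathcal O_F)$ be infinite and virtually free. We claim that $\Gamma$ is thin.

By Borel and Serre \cite[Thm.~11.4.4]{BS}, the virtual cohomological dimension of $G(\mathcal O_F)$ is $\dim\mathcal X-\operatorname{rank}_FG$, where $\mathcal X$ is the symmetric space of $G(F\otimes\RR)$. Since $\Gamma$ is infinite, $G(F_v)$ is non-compact for some archimedean place $v$. The dimension of its symmetric space exceeds its rank by the dimension of the unipotent radical of a minimal parabolic subgroup, and this is at least $2$ because $G$ is simple and not of type $\ty A_1$. As $\operatorname{rank}_FG\le\operatorname{rank}_{F_v}G$, the group $G(\mathcal O_F)$ has virtual cohomological dimension at least $2$. It therefore has no free subgroup of finite index, which proves the claim.

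Thus in Theorems~\ref{thm:all} and~\ref{thm:G2} thinness follows from the free product decompositions.

\subsection{Ping pong near a Fuchsian group}\label{se:pingpong}
Let
\[
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\quad
b=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
c=(ab)^{-1},\quad d=(wb)^{-1}.
\]
The matrices $a,b,-c,d$ are unipotent, and $wbw^{-1}=a$, $d^2=-c$. The group $\Delta=\langle a,b\rangle$ is free of rank two, and $\pm\Delta$ is the principal congruence subgroup of level two in $\SL_2(\ZZ)$. We call $(a,b,c)$ and $(w,b,d)$ the two \emph{models}. Both are dense rigid triples in $\SL_2$.

\begin{prop}\label{pr:pingpong}
Let $G$ be adjoint simple, let $\varphi\colon\SL_2\to G$ be a non-trivial algebraic homomorphism, and let $K\subseteq G$ be a compact subgroup that contains $\varphi(-I)$ and centralizes $\varphi(\SL_2)$. There is a neighbourhood $\Omega$ of $1$ in $G$ with the following property. Let $(x_1,x_2,x_3)$ be a triple, with monodromy group $\Gamma$, such that
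\begin{equation}\label{eq:near}
x_i=g_i\,\varphi(\gamma_i)\,t_i\,g_i^{-1},\qquad g_i\in\Omega,\quad t_i\in K\qquad(i=1,2,3).
\end{equation}
\begin{enumerate}
\item If $(\gamma_1,\gamma_2,\gamma_3)=(a,b,c)$, then $\Gamma$ is freely generated by $x_1$ and $x_2$.
\item If $(\gamma_1,\gamma_2,\gamma_3)=(w,b,d)$ and $x_1^2=1$, then $\Gamma\cong\ZZ/2\ZZ\ast\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (1). Define $\rho\colon\pm\Delta\to G$ by $\rho(a)=x_1$, $\rho(b)=x_2$, $\rho(-I)=1$. A parabolic element of $\Delta$ is conjugate to a non-zero power of $a$, $b$ or $c$, so its image has non-trivial unipotent part. It remains to show that $\rho(\gamma)\neq1$ for hyperbolic $\gamma\in\Delta$.

\smallskip
\emph{Step 1: a representation.} Let $\ell$ be the multiplicity of the highest weight of $\SL_2$ on $\fg$, and let $V=\Lambda^\ell\fg$. The highest weight $m\geq1$ on $V$ has multiplicity one. Hence $V=\Sym^m\CC^2\oplus V'$, where all weights of $V'$ are less than $m$ in absolute value. The group $K$ preserves both summands and acts on the first by scalars of modulus one. Choose a Hermitian norm on $V$ invariant under $\varphi(\mathrm{SU}(2))K$. For $h\in\SL_2(\RR)$, the operator norm of $\varphi(h)$ is $\|h\|^m$ on $V$ and at most $\|h\|^{m-1}$ on $V'$. For $g\in G$ put
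\[
\varepsilon(g,h)=\|h\|^{-m}\min_{t\in K}\|g-\varphi(h)t\| .
\]
This does not depend on the sign of $h$. Expanding a product gives
\begin{equation}\label{eq:product}
\varepsilon(f_1\cdots f_n,h_1\cdots h_n)\leq
\left(\frac{\|h_1\|\cdots\|h_n\|}{\|h_1\cdots h_n\|}\right)^{m}
\Big(\prod_{i=1}^n\big(1+\varepsilon(f_i,h_i)\big)-1\Big).
\end{equation}
We write $o(1)$ for a quantity that tends to $0$ as $\Omega$ shrinks, uniformly over all triples satisfying \eqref{eq:near}. Since $\rho(\gamma_i^n)=g_i\varphi(\gamma_i^n)t_i^ng_i^{-1}$, we have
\begin{equation}\label{eq:cusp}
\sup_{n\in\ZZ}\varepsilon(\rho(\gamma_i^n),\gamma_i^n)=o(1).
\end{equation}
By \eqref{eq:product}, also $\varepsilon(\rho(\delta),\delta)=o(1)$ for each fixed $\delta\in\pm\Delta$.

\smallskip
\emph{Step 2: a cocycle.} Fix representatives $\Sigma$ of the six cosets of $\pm\Delta$ in $\SL_2(\ZZ)$. For $\sigma\in\Sigma$ and $h\in\SL_2(\ZZ)$, let $\sigma^h\in\Sigma$ represent the coset of $\sigma h$, and put
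\[
\kappa(\sigma,h)=\varphi(\sigma)^{-1}\,\rho\big(\sigma h(\sigma^h)^{-1}\big)\,\varphi(\sigma^h).
\]
Then $\kappa(\sigma,hh')=\kappa(\sigma,h)\kappa(\sigma^h,h')$. Let $T$ be one of
\[
T_+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_-=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The three cusps of $\Delta$ have width two, so $\sigma T^2\sigma^{-1}=\pm\delta\gamma_i^{\pm1}\delta^{-1}$ for some $\delta\in\Delta$ and some $i$, both depending only on $\sigma$ and $T$. For $e\in\{0,1\}$ we get
\[
\kappa(\sigma,T^{2n+e})=\big[\varphi(\sigma)^{-1}\rho(\delta)\big]\cdot\rho(\gamma_i^{\pm n})\cdot\big[\rho(\delta)^{-1}\varphi(\sigma)\kappa(\sigma,T^e)\big].
\]
The two brackets do not depend on $n$. Hence \eqref{eq:product} and \eqref{eq:cusp} yield
\begin{equation}\label{eq:letter}
\sup_{\sigma\in\Sigma,\ n\in\ZZ}\varepsilon(\kappa(\sigma,T^n),T^n)=o(1).
\end{equation}

Call $h=T_+^{p_1}T_-^{q_1}\cdots T_+^{p_N}T_-^{q_N}$, with all $p_i,q_i\geq1$, an \emph{$N$-block}. Its upper left entry is at least $\prod(1+p_iq_i)$, and $\|T_+^p\|\|T_-^q\|\leq(1+p)(1+q)\leq2(1+pq)$. Therefore
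\[
\|h\|\geq2^N,\qquad \prod_{i=1}^N\|T_+^{p_i}\|\|T_-^{q_i}\|\leq2^N\|h\|.
\]
From \eqref{eq:product} and \eqref{eq:letter} we conclude that, for fixed $N$,
\begin{equation}\label{eq:block}
\varepsilon(\kappa(\sigma,h),h)=o(1)\quad\text{uniformly in $\sigma$ and in the $N$-block $h$.}
\end{equation}

\smallskip
\emph{Step 3: the table.} The rows and columns of a block lie in the convex cone $Q=\{(v_1,v_2)\mid v_1\geq v_2\geq0\}$. As $N\to\infty$, the matrices $h/\|h\|$ can accumulate only at matrices $uv^{\mathsf T}$ with unit vectors $u,v\in Q$. So the operators $\|h\|^{-m}\varphi(h)t$, for $t\in K$, uniformly approach the compact set
\[
\Pi=\big\{\lambda\,\Sym^m(uv^{\mathsf T})\oplus0\ \big|\ u,v\in Q,\ \|u\|=\|v\|=|\lambda|=1\big\}
\]
of operators of rank one. Two non-zero vectors of $Q$ have positive inner product, so $\pi\pi'\neq0$ for all $\pi,\pi'\in\Pi$. Thus the union of the images and the union of the kernels of the elements of $\Pi$ are disjoint compact subsets of $\PP(V)$. Let $\mathcal N$ be a compact neighbourhood of the first set that misses the second. Every operator close enough to $\Pi$ maps $\mathcal N$ into its interior. Fix $N$ large, and then use \eqref{eq:block} to choose $\Omega$, so that $\kappa(\sigma,h)$ maps $\mathcal N$ into its interior for every $\sigma$ and every $N$-block $h$.

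A hyperbolic element of $\SL_2(\ZZ)$ is conjugate, up to sign, to a $k$-block $h$ for some $k\geq1$. After conjugating $\gamma$ in $\Delta$ we may therefore assume that $\gamma=\pm\sigma h\sigma^{-1}$ with $\sigma\in\Sigma$. Now $h^N$ is a product of $k$ blocks of length $N$. By the cocycle identity,
\[
\varphi(\sigma)^{-1}\rho(\gamma)^N\varphi(\sigma)=\kappa(\sigma,h^N)
\]
maps $\mathcal N$ into its interior. The interior is a proper subset of $\mathcal N$, because $\PP(V)$ is connected. Hence $\rho(\gamma)\neq1$, and (1) is proved.

\smallskip
For (2), consider the triple $(x_1x_2x_1^{-1},x_2,x_3^2)$. With $x_0=\varphi(w)t_1$ and $g=g_1x_0g_1^{-1}g_2x_0^{-1}$ we have
\[
x_1x_2x_1^{-1}=g\,\varphi(a)\,t_2\,g^{-1},\qquad x_3^2=g_3\,\varphi(c)\,\varphi(-I)t_3^2\,g_3^{-1}.
\]
Since $x_0$ ranges over a compact set, part (1) applies to this triple once $\Omega$ is small enough. So the natural surjection $\ZZ/2\ZZ\ast\ZZ\to\Gamma$ is injective on a subgroup of index two. Its kernel is a finite normal subgroup of $\ZZ/2\ZZ\ast\ZZ$, and hence trivial.
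\end{proof}

\subsection{Construction of the triples}\label{se:construction}
In this subsection $G$ is simple and simply connected. Let $LU$ be the Levi decomposition of a maximal parabolic subgroup, and let $\fg=\bigoplus_j\fg_j$ be the corresponding grading. Thus $\fg_0=\fl$, the Lie algebra $\fu=\bigoplus_{j>0}\fg_j$ is generated by $\fg_1$, and $\fg_{-j}$ is dual to $\fg_j$. Let $L'$ be the derived group of $L$, which is again simply connected, and let $Z\cong\CC^\times$ be the identity component of the centre of $L$. The group $Z$ acts on $\fg_j$ by $\chi^j$ for a non-trivial character $\chi$. Its Lie algebra is spanned by the element $H$ that acts on $\fg_j$ by $j$, and $\fl=\fl'\oplus\CC H$.

\begin{lem}\label{le:step}
Let $(x,y,z)$ be a triple in $L$ in which $x$ or $y$ has infinite order. Assume that
\begin{enumerate}
\item\label{it:levi} no non-zero vector of $\fl'$ is fixed by $\langle x,y\rangle$, and $\df(\fl')=0$;
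\item\label{it:irr} $\langle x,y\rangle$ acts irreducibly on $\fg_1$;
\item\label{it:z} $\fu^z=0$;
\item\label{it:def} $\df(\fg_1)=1$, and $\df(\fg_j)=0$ for $j\geq2$.
\end{enumerate}
Let $\Omega$ be a neighbourhood of $1$ in $G$. Then for every $s\in Z\setminus\{1\}$ close enough to $1$ there are $g_1,g_2\in\Omega$ such that
\[
(g_1xg_1^{-1},\ g_2yg_2^{-1},\ zs)
\]
is a dense rigid triple in $G$.
\end{lem}

\begin{proof}
\emph{Step 1: deformation into $LU$.} By \eqref{it:z} and \eqref{it:def} there are arbitrarily small $\xi\in\fg_1$ outside $\fg_1^x+\fg_1^y$. Fix one. The element $x\,e^\xi ye^{-\xi}$ lies in $Uz^{-1}$ and is close to $z^{-1}$. By \eqref{it:z}, the map $v\mapsto v^{-1}z^{-1}v$ from $U$ to $Uz^{-1}$ is a local isomorphism at $1$. So there is a small $\nu\in\fu$ such that
\[
x'=e^{\nu}xe^{-\nu},\qquad y'=e^{\nu}e^{\xi}ye^{-\xi}e^{-\nu}
\]
satisfy $x'y'z=1$. Let $\nu_1$ be the component of $\nu$ in $\fg_1$. The vectors $\Ad(x')H-H$ and $\Ad(y')H-H$ have components
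\begin{equation}\label{eq:nonsplit}
(\Ad x-1)\nu_1\qquad\text{and}\qquad(\Ad y-1)(\nu_1+\xi)
\end{equation}
in $\fg_1$. By the choice of $\xi$, these are not both zero.

Suppose that $Y\in\fg$ is fixed by $x'$ and $y'$. Then it is fixed by $z$, so $Y\in\fl$ by \eqref{it:z} and duality. Reducing modulo $\fu$ shows that $Y$ is fixed by $x$ and $y$, so $Y\in\CC H$ by \eqref{it:levi}. Now \eqref{eq:nonsplit} gives $Y=0$.

\smallskip
\emph{Step 2: deformation into $G$.} Consider the map $(f_1,f_2)\mapsto f_1x'f_1^{-1}f_2y'f_2^{-1}$ from $G^2$ to $G$. After right translation, its differential at $(1,1)$ has image
\[
(1-\Ad x')\fg+\Ad x'\,(1-\Ad y')\fg .
\]
The orthogonal complement of this space for the Killing form is $\fg^{x'}\cap\fg^{y'}=0$. So the map is a submersion at $(1,1)$. For $s\in Z$ near $1$ we obtain triples $(x_s,y_s,zs)$, where $x_s$ and $y_s$ are conjugates of $x'$ and $y'$ by elements that tend to $1$ with $s$. If $\xi$ was taken small enough, the elements conjugating $x,y$ to $x_s,y_s$ lie in $\Omega$.

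For $s$ near $1$ we have $\fg^{zs}=\fl^z=\fg^z$. Thus $\df(\fg)$ is the same for the new triple as for $(x,y,z)$, namely
\[
\df(\fl')+\df(\CC H)+2\df(\fu)=0-2+2=0.
\]

\smallskip
\emph{Step 3: density.} Suppose that the new triple is not dense for a sequence of elements $s\neq1$ tending to $1$. Let $\fa_s$ be the Lie algebra of the Zariski closure of its monodromy group, and let $\fn_s$ be the normalizer of $\fa_s$ in $\fg$. The monodromy group is infinite and $\fg$ is simple, so $\fn_s\neq\fg$.

For $s\neq1$ near $1$, the element $zs$ has no common eigenvalue on $\fg_i$ and $\fg_j$ when $i\neq j$. Hence $\fa_s$ is graded, and $H\in\fn_s$. It follows that $\fn_s$ is graded, and it is stable under $x_s$, $y_s$, $z$ and $s$. Passing to a subsequence, we may assume that the numbers $\dim(\fn_s\cap\fg_j)$ are constant and that $\fn_s$ converges in the Grassmannian. The limit $\fb=\bigoplus_j\fb_j$ is a proper graded subalgebra that contains $H$ and is stable under $x'$, $y'$, $z$.

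The determinant of $x_s$ on $\fn_s$ is a product of eigenvalues of $\Ad x$, so it takes finitely many values. It therefore eventually equals its limit, the determinant of $x'$ on $\fb$. The same holds for $y_s$ and for $z$. Consequently
\[
1=\det(x_sy_szs\mid\fn_s)=\det(x'y'z\mid\fb)\,\chi(s)^{D}=\chi(s)^D,\qquad D=\sum_j j\dim\fb_j .
\]
Since $s\neq1$ tends to $1$, we get $D=0$.

The space $\fb_1$ contains the vectors \eqref{eq:nonsplit}, and it is stable under $x$ and $y$. So $\fb_1=\fg_1$ by \eqref{it:irr}, and $\fb\supseteq\fu$. Then $D=0$ forces $\fb_j=\fg_j$ for all $j<0$ as well. The spaces $\fg_j$ with $j\neq0$ generate $\fg$, so $\fb=\fg$, a contradiction.
\end{proof}

We apply the lemma as follows. Given a triple $(x,y,z)$ in $L'$, choose $s_1,s_2\in Z$ of finite order and replace the triple by its \emph{twist}
\[
(xs_1,\ ys_2,\ zs_1^{-1}s_2^{-1}).
\]
Put $\alpha=\chi(s_1)$ and $\beta=\chi(s_2)$; these can be arbitrary roots of unity. Twisting multiplies the actions of $x,y,z$ on $\fg_j$ by $\alpha^j$, $\beta^j$, $(\alpha\beta)^{-j}$. If the twist satisfies \eqref{it:levi}--\eqref{it:def}, we apply Lemma~\ref{le:step} with $s$ of finite order, and write $\zeta=\chi(s)$. We call this an \emph{extension step}. We may also apply the lemma to the triple $(z,x,y)$, in which case $y$ is multiplied by $s$ instead of $z$. Three observations will be used repeatedly.

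\begin{enumerate}
\item[(a)] If the original triple is dense and rigid in $L'$, then \eqref{it:levi} and \eqref{it:irr} hold automatically.
\item[(b)] There are infinitely many choices of $s$, so finitely many can always be excluded. The conjugacy classes of the new $x$ and $y$ do not depend on $s$. If $V$ is a representation of $G$ with $V^Z=0$, then a given number is an eigenvalue of the new $z$ on $V$ for only finitely many $s$.
\item[(c)] An extension step preserves the form \eqref{eq:near}. Indeed $Z$ commutes with $L'$, so the step multiplies each $t_i$ by an element of finite order of $Z$, and each $g_i$ by an element that is as close to $1$ as we wish.
\end{enumerate}

Suppose now that a fixed chain of extension steps leads from one of the two models to $G$. Let $\varphi\colon\SL_2\to G$ be the resulting homomorphism. The groups $Z$ of the steps generate a torus that centralizes $\varphi(\SL_2)$. Let $K$ be generated by $\varphi(-I)$ and the maximal compact subgroup of this torus. Both $\varphi$ and $K$ depend only on the chain of subgroups. By (c), the final triple is quasi-unipotent, and we can arrange that it satisfies \eqref{eq:near} for any prescribed $\Omega$. So Proposition~\ref{pr:pingpong} applies to its image in the adjoint group, provided that $x^2$ is central in the case of the model $(w,b,d)$. Varying $s$ in the last step gives infinitely many different spectra on $\fg$, and so infinitely many non-conjugate triples.

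To prove Theorem~\ref{thm:all} it therefore suffices to give such a chain for every type.

\section{Thin triples containing a long root element}\label{se:root}

In this section we prove Theorem~\ref{thm:all} in types $\ty A_n,\ty B_n,\ty C_n,\ty D_n,\ty F_4,\ty E_6$. We start from the model $(a,b,c)$ and always take $s_1=1$, so that $x$ is a long root element at every stage. All intermediate triples are dense and rigid. By (a), only conditions \eqref{it:z} and \eqref{it:def} of Lemma~\ref{le:step} have to be checked.

\subsection{Thinness in type \texorpdfstring{$\ty A_n$}{An}}\label{se:A}
For $\SL_n\subset\SL_{n+1}$, with $n\geq2$, we have $\fu=\fg_1=\CC^n$, and $x$ acts on it as a transvection. For all but finitely many $\beta$, the twisted $y$ and $z$ have no non-zero fixed vector in $\fu$. Then $\df(\fg_1)=1$.

We record a particular choice for later use. Let $\eta$ be a primitive fifth root of unity. In the step $\SL_2\subset\SL_3$ take $s_2=\operatorname{diag}(\eta,\eta,\eta^3)$. Then $\beta=\eta^3$, and the twisted $y$ and $z$ have eigenvalues $\eta^3$ and $-\eta^2$ on $\fg_1$, so this choice is allowed. On $\CC^3$ the new $y$ has eigenvalues $\eta,\eta^3$, and those of the new $z$ are close to $-\eta^{-1},\eta^2$. So in the step $\SL_3\subset\SL_4$ we may take $s_2=1$. We obtain a triple in $\SL_4=\Spin_6$ for which $y$ has Jordan form
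\begin{equation}\label{eq:A3}
\eta J_2\oplus\eta^3\oplus1\ \text{ on }\CC^4,\qquad
\eta J_2\oplus\eta^{-1}J_2\oplus\eta^2\oplus\eta^{-2}\ \text{ on }\CC^6=\Lambda^2\CC^4 .
\end{equation}
By (b) we may assume that $y$ and $z$ have no common eigenvalue on $\CC^6$.

\subsection{Thinness in type \texorpdfstring{$\ty C_n$}{Cn}}\label{se:C}
For $\Sp_{2n}\subset\Sp_{2n+2}$, with $n\geq1$, we have $\fg_1=\CC^{2n}$ and $\fg_2=\CC$. The element $x$ is a transvection on $\fg_1$ and is trivial on $\fg_2$. For all but finitely many $\beta$, the twisted $y$ and $z$ have no non-zero fixed vector in $\fu$. Then $\df(\fg_1)=1$ and $\df(\fg_2)=0$.

For $n=1$ every $\beta\neq\pm1$ is allowed. Take $\beta=i$, and call the parameter of this step $\zeta_1$. On the representation $\CC^5=(\CC^2\otimes\chi)\oplus(\CC^2\otimes\chi^{-1})\oplus\CC$ of $\Sp_4=\Spin_5$, the Jordan forms of $y$ and $z$ are
\begin{equation}\label{eq:C2}
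iJ_2\oplus i^{-1}J_2\oplus1\qquad\text{and}\qquad(i\zeta_1)J_2\oplus(i\zeta_1)^{-1}J_2\oplus1 .
\end{equation}

\subsection{Thinness in types \texorpdfstring{$\ty B_n$ and $\ty D_n$}{Bn and Dn}}\label{se:BD}
For $\Spin_N\subset\Spin_{N+2}$, with $N\geq5$, we have $\fu=\fg_1=\CC^N$, and $x-1$ has rank two on it. Assume the following.
\begin{itemize}
\item[$(\ast)$] On $\CC^N$, one of $y,z$ has an eigenvalue $\mu$ with a one-dimensional eigenspace, and $\mu$ is not an eigenvalue of the other.
\end{itemize}
Suppose that $\mu$ belongs to $y$, and take $\beta=\mu^{-1}$. The twisted $y$ fixes exactly a line in $\fg_1$. The twisted $z$ fixes no non-zero vector, because the spectrum of $z$ is stable under inversion. Hence $\df(\fg_1)=N-(N-2)-1=1$, and the step can be carried out. On $\CC^{N+2}=\CC^N\oplus\chi\oplus\chi^{-1}$, it adds two blocks of size one with eigenvalues $\mu^{\pm1}$ to $y$, and two with eigenvalues $(\mu\zeta)^{\pm1}$ to $z$. For all but finitely many $\zeta$, the number $\mu\zeta$ is a simple eigenvalue of the new $z$ and is not an eigenvalue of the new $y$. So $(\ast)$ holds again.

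If $\mu$ belongs to $z$, we take $\beta=\mu$ and apply Lemma~\ref{le:step} to $(z,x,y)$, with the same outcome.

Condition $(\ast)$ holds for $N=5$ with $\mu=i$ by \eqref{eq:C2}, and for $N=6$ with $\mu=\eta$ by \eqref{eq:A3}. By induction we reach $\Spin_N$ for every $N\geq7$.

\subsection{Thinness in type \texorpdfstring{$\ty F_4$}{F4}}
Start from \eqref{eq:C2} and perform the step of Section~\ref{se:BD} with $\mu=i$ and parameter $\zeta_2$. This gives a triple in $\Spin_7$. For $\Spin_7\subset\ty F_4$, the space $\fg_1$ is the spin representation and $\fg_2=\CC^7$. The rank of $x-1$ is two on each of them.

The generalized $i$-eigenspace $W\subset\CC^7$ of $y$ is isotropic of dimension three, and $y$ acts on it as $i(J_2\oplus J_1)$. It acts on the spin representation as on $\bigoplus_k\Lambda^kW$, multiplied by a scalar $\omega$ with $\omega^2=\det(y\mid W)^{-1}=i$. Its eigenvalues there are $\omega,i\omega,-\omega,-i\omega$, with eigenspaces of dimensions $1,2,2,1$.

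Take $\beta=\omega^{-1}$, so that $\beta^2=i^{-1}$. The twisted $y$ has fixed spaces of dimension one on $\fg_1$ and two on $\fg_2$. By (b), applied to $\zeta_2$, we may assume that the twisted $z$ has no non-zero fixed vector in $\fg_1$. Its eigenvalues on $\fg_2$ are $i,-\zeta_1,\zeta_1^{-1},-\zeta_2,\zeta_2^{-1}$, and none of them is $1$. Hence
\[
\df(\fg_1)=8-6-1=1,\qquad\df(\fg_2)=7-5-2=0 .
\]

\subsection{Thinness in type \texorpdfstring{$\ty E_6$}{E6}}
Start from \eqref{eq:A3} and perform the step of Section~\ref{se:BD} twice, first with $\mu=\eta$ and then with $\mu=\eta^2$. The second choice is allowed: after the first step $\eta^2$ is still a simple eigenvalue of $y$, and the two new eigenvalues of $z$ are close to $\eta^{\pm1}$. We obtain a triple in $\Spin_{10}$. The element $y$ preserves a decomposition $\CC^{10}=W\oplus W^*$ into isotropic subspaces, where
\[
W=W_1\oplus W_2,\qquad y|_{W_1}=\eta(J_2\oplus J_1),\qquad y|_{W_2}=\eta^2(J_1\oplus J_1).
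\]

For $\Spin_{10}\subset\ty E_6$, the space $\fu=\fg_1$ is a half-spin representation, and $x-1$ has rank four on it. Up to duality and multiplication by a root of unity, $y$ acts on $\fg_1$ as on $\Lambda^0W\oplus\Lambda^2W\oplus\Lambda^4W$. This space decomposes as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{summand}&\text{eigenvalue}&\text{number of Jordan blocks}\\\hline
\CC&1&1\\
\Lambda^2W_1&\eta^2&2\\
W_1\otimes W_2&\eta^3&4\\
\Lambda^2W_2&\eta^4&1\\
\Lambda^3W_1\otimes W_2&1&2\\
\Lambda^2W_1\otimes\Lambda^2W_2&\eta&2
\end{array}
\]
The eigenvalue $1$ has three blocks. So there is a root of unity $\beta$, depending only on the conjugacy class of $y$, for which the twisted $y$ has a fixed space of dimension three. By (b), applied to the step $\Spin_8\subset\Spin_{10}$, we may assume that the twisted $z$ has no non-zero fixed vector. Hence $\df(\fg_1)=16-12-3=1$.

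\section{Thin triples containing an involution}\label{se:involution}

In this section we prove Theorem~\ref{thm:all} in types $\ty G_2,\ty E_7,\ty E_8$. We start from the model $(w,b,d)$ and follow the four steps in the lower part of Table~\ref{tab:steps}. In each of them $\fg_2$ is the highest root space, $\chi$ is an isomorphism, and we take
\[
\alpha=i,\qquad\beta=1.
\]
Thus $y$ stays conjugate to $\varphi(b)$. Write $V_n$ for the irreducible representation of $\SL_2$ of dimension $n$. Part of the verification is common to all four steps.

On $\fg_2$ the twisted $x,y,z$ act by $-1,1,-1$. So $\fg_2^z=0$ and $\df(\fg_2)=0$.

The element $z$ is the product of the unipotent element $\varphi(d)$ and of elements of the tori $Z$. Let $\zeta_1,\zeta_2,\dots$ be the parameters of the earlier steps. Then the eigenvalues of the twisted $z$ on $\fg_1$ are the numbers
\[
-i\prod_l(-i\zeta_l)^{n_l},
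\]
where $(n_l)$ runs over the weights of the earlier tori on $\fg_1$. If all $n_l$ vanish, this number is not $1$. Otherwise let $l$ be the last index with $n_l\neq0$. Given the preceding parameters, the number equals $1$ for only finitely many $\zeta_l$, and we exclude these when choosing $\zeta_l$. So condition \eqref{it:z} holds in every step.

We shall see that, before twisting, $x$ acts on $\fg_1$ with square $-1$ and trace $0$. The twisted $x$ is then an involution on $\fg_1$ with $\dim\fg_1^x=\frac12\dim\fg_1$. Its square is trivial on $\fg_{\pm1}$, hence central in $G$, as Proposition~\ref{pr:pingpong} requires. Condition \eqref{it:def} then says that $\fg_1$ has exactly $\frac12\dim\fg_1-1$ irreducible summands under $\varphi(\SL_2)$.

In each step it remains to check conditions \eqref{it:levi} and \eqref{it:irr}, the assertion about $x$, and the number of summands.

\subsection{Thinness in type \texorpdfstring{$\ty G_2$}{G2}}
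Let $L'=\SL_2$ correspond to the short simple root. Conditions \eqref{it:levi} and \eqref{it:irr} hold by (a). We have $\fg_1=V_4$, which has one summand, and $w$ acts on it with square $-1$ and trace $0$. So we get a dense rigid triple in $\ty G_2$.

On $\CC^7=V_3\oplus(V_2\otimes\chi)\oplus(V_2\otimes\chi^{-1})$, the new $x$ has Jordan form $1^3\oplus(-1)^4$, the element $y$ has three blocks, and $z$ fixes exactly a line. Hence $\df(\CC^7)=0$.

\subsection{An intermediate triple in type \texorpdfstring{$\ty B_5$}{B5}}
Combine the model $(w,b,d)$ and the triple just constructed into a triple in
\[
\SL_2\times\ty G_2\ \subset\ L'=\SL_2\times\Spin_7\ \subset\ \Spin_{11}.
\]
It has the form \eqref{eq:near}, where from now on $\varphi$ is the diagonal homomorphism. It is dense in both factors of $\SL_2\times\ty G_2$, and so in their product by Goursat's lemma. We have $\fl'=\mathfrak{sl}_2\oplus\operatorname{Lie}(\ty G_2)\oplus\CC^7$. Each summand is irreducible, non-trivial and has $\df=0$, which gives \eqref{it:levi}. The module $\fg_1=\CC^2\otimes\CC^7$ is irreducible, which gives \eqref{it:irr}. The element $x$ acts on it as the tensor product of $w$ and an involution, so with square $-1$ and trace $0$. Finally,
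\[
\fg_1=V_2\otimes(V_3\oplus2V_2)=V_4\oplus2V_3\oplus V_2\oplus2V_1
\]
has six summands. So we get a dense rigid triple in $\Spin_{11}$.

On $\CC^{11}=\CC^7\oplus(V_2\otimes\chi)\oplus(V_2\otimes\chi^{-1})$, the new $x$ has Jordan form $1^5\oplus(-1)^6$, the element $y$ has five blocks, and $z$ fixes exactly a line. Hence $\df(\CC^{11})=0$.

\subsection{Thinness in type \texorpdfstring{$\ty E_7$}{E7}}
Regard the last triple as a triple in $L'=\Spin_{12}\subset\ty E_7$. Then $\fl'=\mathfrak{so}_{11}\oplus\CC^{11}$, so \eqref{it:levi} holds. The space $\fg_1$ is a half-spin representation of $\Spin_{12}$. It restricts to the spin representation $\mathcal S$ of $\Spin_{11}$, so \eqref{it:irr} holds.

In the Clifford algebra, $x$ is up to sign a product of six orthonormal vectors. Hence it acts on $\mathcal S$ with square $-1$ and trace $0$. Under $\varphi(\SL_2)$, the space $\CC^{11}$ is the orthogonal sum of $V_3$ and two copies of $V_2\oplus V_2$. Therefore
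\[
\mathcal S=V_2\otimes(V_2\oplus2V_1)^{\otimes2}=V_4\oplus4V_3\oplus6V_2\oplus4V_1 ,
\]
which has $15$ summands. So we get a dense rigid triple in $\ty E_7$.

\subsection{Thinness in type \texorpdfstring{$\ty E_8$}{E8}}
For $L'=\ty E_7\subset\ty E_8$, conditions \eqref{it:levi} and \eqref{it:irr} hold by (a). The space $\fg_1$ has dimension $56$. Under $\Spin_{11}$ and the torus $Z$ of the previous step it decomposes as
\[
(\CC^{12}\otimes\chi)\oplus(\CC^{12}\otimes\chi^{-1})\oplus\mathcal S .
\]
Up to conjugacy, $x$ acts on the first two summands as $i$ and $-i$ times the same involution, and on $\mathcal S$ as above. So it has square $-1$ and trace $0$. Under $\varphi(\SL_2)$ we have $\CC^{12}=V_3\oplus4V_2\oplus V_1$, so $\fg_1$ has $6+6+15=27$ summands. So we get a dense rigid triple in $\ty E_8$.

This completes the proof of Theorem~\ref{thm:all}.

\section{A ping pong table for the Dettweiler--Reiter group}\label{se:G2}

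In this section we prove Theorem~\ref{thm:G2}.

\subsection{The generators}
Write vectors of $\RR^7$ as $(u,m,u')$ with $u,u'\in\RR^3$ and $m\in\RR$. For $u=(p,q,r)$ put $\bar u=(p,q,-r)$. Define commuting involutions
\[
A(u,m,u')=(\bar u',-m,\bar u),\qquad E(u,m,u')=(u',m,u),
\]
and let
{\small
\[
B=\left(\begin{array}{rrrrrrr}
1&0&0&0&0&0&0\\
0&1&0&0&0&0&0\\
0&0&1&0&0&0&0\\
0&4&0&1&0&0&0\\
0&0&4&0&1&0&0\\
0&8&4&4&0&1&0\\
2&2&0&0&0&0&1
\end{array}\right),\qquad
C=BA=\left(\begin{array}{rrrrrrr}
0&0&0&0&1&0&0\\
0&0&0&0&0&1&0\\
0&0&0&0&0&0&-1\\
0&0&0&-1&0&4&0\\
1&0&0&0&0&0&-4\\
0&1&0&-4&0&8&-4\\
0&0&-1&0&2&2&0
\end{array}\right).
\]}%
The involution $A$ has trace $-1$. The matrices $B-I$, $(B-I)^2$, $(B-I)^3$ have ranks $4,1,0$. In Section~\ref{se:verify} we list vectors $v$ with $(C-I)^6v\neq0=(C-I)^7v$, so $C$ is a single unipotent Jordan block. Thus the triple $(A,B,(AB)^{-1})$ has the Jordan forms \eqref{eq:DR}.

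The centralizers of these Jordan forms in $\GL_7$ have dimensions $25,19,7$, with sum $7^2+2$. By Katz's criterion \cite[Thm.~1.1.2]{Ka}, the irreducible local system $\mathcal H$ is then determined up to isomorphism by its local monodromies. So its monodromy group is conjugate to
\[
\Gamma=\langle A,B\rangle=\langle A,C\rangle\subseteq\GL_7(\ZZ).
\]

The matrix $AE=\operatorname{diag}(1,1,-1,-1,1,1,-1)$ conjugates $B$ to $B^{-1}$. It follows that
\begin{equation}\label{eq:E}
ECE=EB(AE)=E(AE)B^{-1}=AB^{-1}=C^{-1}.
\end{equation}

\subsection{The cones}
Let
\[
D=\big\{(p,q,r)\in\RR^3\ \big|\ -q\leq p\leq\tfrac12q,\ \ |r|\leq\tfrac23q\big\}.
\]
This cone is spanned by the four rays $(3,6,\pm4)$ and $(-3,3,\pm2)$, which are permuted by $u\mapsto\bar u$. Let $X$ and $Y$ be the interiors of
\[
\overline X=D\times\RR_{\geq0}\times D,\qquad\overline Y=D\times\RR_{\leq0}\times D .
\]
They are non-empty and disjoint. Moreover $AX=Y$, $EX=X$ and $EY=Y$. We shall prove that
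\begin{equation}\label{eq:cone}
C^n\,\overline Y\subseteq\overline X\qquad\text{for all }n\geq1.
\end{equation}
Together with \eqref{eq:E}, this gives $C^nY\subseteq X$ for all $n\neq0$. The ping pong lemma \cite[Prop.~III.12.4]{LS} then shows that $\Gamma=\langle A\rangle\ast\langle C\rangle\cong\ZZ/2\ZZ\ast\ZZ$, and Theorem~\ref{thm:G2} follows from Section~\ref{se:free}.

\subsection{Verification}\label{se:verify}
The cone $\overline Y$ is spanned by $(0,-1,0)$ and by the vectors $(u,0,0)$ and $(0,0,u)$, where $u$ runs over the four rays of $D$. Let $v_1,\dots,v_4$ be the four vectors $(0,0,u)$. We have
\[
C(u,0,0)=(0,0,\bar u),\qquad C(0,-1,0)=(0,1,(0,4,0))=:v_5 .
\]
So it is enough to show that $C^nv_k\in\overline X$ for all $n\geq0$ and $1\leq k\leq5$.

The columns of the matrix $M_k$ below are $(C-I)^jv_k$ for $j=0,\dots,6$. In each case the last column is annihilated by $C-I$.
{\small
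\begin{align*}
M_1&=\left(\begin{array}{rrrrrrr}
0&3&-22&-12&8&-56&-48\\
0&6&20&16&16&56&48\\
0&-4&-10&6&-16&-24&0\\\hline
0&24&56&32&64&160&96\\\hline
3&-19&-34&-4&-48&-104&-48\\
6&26&36&32&72&104&48\\
4&14&4&10&40&24&0
\end{array}\right),\\[4pt]
M_2&=\left(\begin{array}{rrrrrrr}
0&3&10&-108&-248&-184&-48\\
0&6&52&176&272&184&48\\
0&4&-26&-90&-80&-24&0\\\hline
0&24&184&544&704&416&96\\\hline
3&13&-98&-356&-432&-232&-48\\
6&58&228&448&456&232&48\\
-4&22&116&170&104&24&0
\end{array}\right),\\[4pt]
M_3&=\left(\begin{array}{rrrrrrr}
0&-3&-2&12&-104&-208&-96\\
0&3&10&44&152&208&96\\
0&-2&4&-24&-80&-48&0\\\hline
0&12&28&160&464&512&192\\\hline
-3&-5&10&-92&-312&-304&-96\\
3&13&54&196&360&304&96\\
2&-2&20&104&128&48&0
\end{array}\right),\\[4pt]
M_4&=\left(\begin{array}{rrrrrrr}
0&-3&14&-36&-232&-272&-96\\
0&3&26&124&280&272&96\\
0&2&-4&-72&-112&-48&0\\\hline
0&12&92&416&784&640&192\\\hline
-3&11&-22&-268&-504&-368&-96\\
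3&29&150&404&552&368&96\\
-2&2&76&184&160&48&0
\end{array}\right),\\[4pt]
M_5&=\left(\begin{array}{rrrrrrr}
0&0&0&-32&-96&-96&-32\\
0&4&20&64&112&96&32\\
0&0&-8&-32&-40&-16&0\\\hline
1&14&68&200&304&224&64\\\hline
0&0&-32&-128&-192&-128&-32\\
4&24&84&176&208&128&32\\
0&8&40&72&56&16&0
\end{array}\right).
\end{align*}}%
In every column the fourth entry is non-negative, and the last three entries form a vector of $D$. Since
\[
C^nv_k=\sum_{j=0}^{6}\binom nj(C-I)^jv_k ,
\]
we conclude that $C^nv_k\in\RR^3\times\RR_{\geq0}\times D$ for all $n\geq0$.

It remains to consider the first three coordinates. They vanish for $n=0$. For $n\geq1$ they form the vector $\bar u'$, where $u'\in D$ consists of the last three coordinates of $C^{n-1}v_k$. Hence they lie in $D$ too. This proves \eqref{eq:cone}, and with it Theorem~\ref{thm:G2}.

\section{Remarks on open cases}\label{se:open}

The triples of Theorem~\ref{thm:all} involve roots of unity that are close to $1$. Their trace fields $F$ are correspondingly large, and we have not computed how large they must be. Theorem~\ref{thm:G2} gives an example with $F=\QQ$ in type $\ty G_2$. We do not know whether thin rigid triples with $F=\QQ$ exist in the other four exceptional types.

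The natural candidates in types $\ty E_7$ and $\ty E_8$ are the local systems of Yun \cite{Yun}. Proposition~\ref{pr:pingpong} cannot be applied to them. In a triple of the form \eqref{eq:near}, all local monodromies of infinite order have conjugate unipotent parts, whereas Yun's local systems have one regular and one non-regular unipotent local monodromy. The same obstacle is present for $\mathcal H$, and there it was overcome by the explicit cones of Section~\ref{se:G2}. Whether Yun's groups of types $\ty E_7$ and $\ty E_8$ are thin or arithmetic is not decided by our results.

\end{document}
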